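\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Cg}{\CC_{\mathrm{g}}}
\newcommand{\Cng}{\CC_{\mathrm{ng}}}
\newcommand{\Cig}{\CC_{\mathrm{ig}}}
\newcommand{\cb}{$\overline{C}$}
\newcommand\op{\mathrel{\triangleleft}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{xmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmr}[thm]{Remark}

\begin{document}

\title[Structure groups without rewriting]{Structure groups of conjugation quandles \\ without rewriting}
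\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every group $G$ is a quandle under conjugation, and this quandle has a structure group $\As(\Conj(G))$. Lebed proved that if $G$ is presented by conjugation and power relations, then $\As(\Conj(G))$ embeds into the product of $G$ and the free abelian group on its conjugacy classes. We give a short elementary proof of this theorem in its full generality. Modulo central powers of the generators, the projection onto $G$ has a section, and this section inverts the projection on commutators. The fibre product and direct product descriptions of $\As(\Conj(G))$ follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The \emph{conjugation quandle} $\Conj(G)$ of a group $G$ is the set $G$ with the operation
\[a \op b = b^{-1}ab.\]
We use the symbol $\op$ for conjugation in any group. The \emph{structure group} of this quandle is
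\[A(G) \ = \ \As(\Conj(G)) \ = \ \langle\, e_a,\ a \in G \mid e_a \op e_b = e_{a \op b},\ a,b \in G \,\rangle.\]

Let $\CC(G)$ be the set of conjugacy classes of $G$, and $\Z^{\CC(G)}$ the free abelian group with basis $c_{\OO}$, $\OO \in \CC(G)$. The structure group comes with two surjective morphisms:
\begin{align*}
\pi \colon A(G) &\to G, & \Ab \colon A(G) &\to \Z^{\CC(G)},\\
e_a &\mapsto a, & e_a &\mapsto c_{\OO} \quad \text{for } a \in \OO.
\end{align*}
In an abelian group the defining relations of $A(G)$ read $e_a=e_{a \op b}$. So $\Ab$ is the abelianisation map, and its kernel is the derived subgroup $A(G)'$.

Following \cite{Lebed}, we call $G$ a \emph{\cb-group} if it has a presentation, on a generator set $\Gamma$, in which each relation is a \emph{conjugation relation} $a \op b=c$ or a \emph{power relation} $a^k=1$, with $a,b,c \in \Gamma$ and $k \geq 2$. There may be infinitely many generators and relations. Symmetric groups, braid groups and knot groups are of this kind. The purpose of this note is to simplify the proof of the main result of \cite{Lebed}:

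\begin{letterthm}[Lebed]\label{T:Inj}
If $G$ is a \cb-group, then
\[\pi \times \Ab \colon A(G) \to G \times \Z^{\CC(G)}\]
is an embedding.
\end{letterthm}

The original proof rewrites an element of the kernel in two stages. In the first and longer one, the conjugacy classes are sorted according to whether they meet $\Gamma$, representatives are chosen, and several rounds of substituting and reordering produce a word from which the classes missing $\Gamma$ can be eliminated. In the second, a derivation of the trivial word in $G$ is followed step by step in $A(G)$, up to central powers of the generators.

Our point is that the first stage can be dropped. The kernel lies in $A(G)'$, and a commutator is unchanged when its entries are multiplied by central elements. It is therefore enough to control the elements of $A(G)$ up to the center, which $\pi$ already does. The second stage becomes the definition of a morphism on generators, once we factor out the subgroup $T$ generated by the powers $e_a^{|a|}$, where $a$ runs over \textbf{all} elements of finite order $|a|$. As $T$ does not depend on the presentation, we also dispense with reducing to one power relation per conjugacy class, and with identifying its exponent as the order of the generator.

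The ingredients have precedents. The central powers are those of \cite[Lemma 2.1]{Lebed}, and we reprove what we need about them. Quotients by central powers appear for finite quandles in \cite{LebVen}, and for Coxeter quandles in \cite{Akita}. The idea of lifting a presentation to a quotient of $A(G)$ where power relations hold is closest to the work of Szymik and Vik \cite{SzymikVik}, who impose the stronger relations $e_{a^n}=e_a^n$. The remark on commutators is a standard tool in the theory of central extensions; see \cite[\S 5]{Milnor}. What we contribute is their combination into a direct proof.

For \textbf{finite} $G$, another approach is available. Maassarani \cite{Maassarani} identified $\Ker(\pi \times \Ab)$ with the Bogomolov multiplier of $G$, using projective representations and the inflation--restriction sequence. To obtain the finite case of Theorem~\ref{T:Inj} in this way, one must still show that this multiplier vanishes for \cb-groups.

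Section~\ref{Sec:Proof} contains the entire proof of Theorem~\ref{T:Inj}, and relies on none of the results just cited. In Section~\ref{Sec:Products} we deduce the refinements of the theorem given in \cite{Lebed}.

\section{Structure groups modulo central powers}\label{Sec:Proof}

For any group $G$, consider the following subgroups of $A(G)$:
\[T \ = \ \langle\, e_a^{|a|} \ : \ a \in G \text{ has finite order } |a| \,\rangle \ \subseteq \ K \ = \ \Ker(\pi).\]

\begin{lmm}\label{L:Central}
The subgroup $K$ is central in $A(G)$, and $\Ab$ is injective on $T$.
\end{lmm}

\begin{proof}
The elements $g \in A(G)$ satisfying
\[e_a \op g = e_{a \op \pi(g)} \qquad \text{for all } a \in G\]
form a subgroup. It contains the generators $e_b$, so it is all of $A(G)$. In particular, every $g \in K$ commutes with every $e_a$, and $K$ is central.

The element $e_a^{|a|} \in K$ thus equals each of its conjugates $e_{a \op \pi(g)}^{|a|}$, so it depends only on the class $\OO$ of $a$. Hence the abelian group $T$ has one generator for each class of finite order elements. The map $\Ab$ sends these generators to the linearly independent vectors $|a|\,c_{\OO}$, and is therefore injective on $T$.
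\end{proof}

Being central, $T$ is normal. Denote by $p \colon A(G) \to A(G)/T$ the quotient map.

\begin{proof}[Proof of Theorem~\ref{T:Inj}]
The assignment $a \mapsto p(e_a)$, $a \in \Gamma$, defines a morphism
\[s \colon G \to A(G)/T.\]
Indeed, a relation $a \op b=c$ gives $e_a \op e_b=e_c$, and a relation $a^k=1$ gives $e_a^k \in T$, since $|a|$ divides $k$. As one checks on $\Gamma$, the morphism $s$ is a section of the map $A(G)/T \to G$ induced by $\pi$, whose kernel $K/T$ is central. So for every $g \in A(G)$, the elements $p(g)$ and $s(\pi(g))$ differ by a central factor. Central factors cancel in commutators, hence
\[p \ = \ s \circ \pi \qquad \text{on } A(G)' = \Ker(\Ab).\]
Now suppose that $\Ab(g)=0$ and $\pi(g)=1$. Then $p(g)=s(\pi(g))=1$, that is, $g \in T$. Since $\Ab$ is injective on $T$, we get $g=1$.
\end{proof}

\begin{xmp}
For the symmetric group $S_n$, $n \geq 2$, passing to a quotient is necessary to get a section. Indeed, $\operatorname{sign} \circ\, \pi$ factors through $\Ab$, so every lift of a transposition to $A(S_n)$ has a non-zero image in $\Z^{\CC(S_n)}$, and thus infinite order. For the braid group $B_n$, no power relations are needed, and $a \mapsto e_a$, $a \in \Gamma$, defines a section of $\pi$ itself.
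\end{xmp}

\begin{rmr}\label{R:Subquandles}
Let $Q \subseteq G$ be a union of conjugacy classes that contains $\Gamma$, and let $\CC_Q$ be the set of these classes. Define $\As(Q)$, $\pi$, $\Ab$ and $T$ as above, with all indices taken in $Q$. Since $Q$ generates $G$, the map $\pi$ is still onto, and $\Ab \colon \As(Q) \to \Z^{\CC_Q}$ is still the abelianisation. Both proofs then apply unchanged, and $\pi \times \Ab$ embeds $\As(Q)$ into $G \times \Z^{\CC_Q}$.
\end{rmr}

\section{Structure groups as fibre products}\label{Sec:Products}

In this section $G$ is a \cb-group with generator set $\Gamma$, and $Q$ is as in Remark~\ref{R:Subquandles}. The cases treated in \cite{Lebed} are the two extreme ones: $Q=G$, and the set $Q=\Gamma^G$ of all conjugates of the generators. Consider the morphism
\[\rho \colon \Z^{\CC_Q} \to G/G', \qquad c_{\OO} \mapsto aG' \quad \text{for } a \in \OO.\]
It satisfies $\rho(\Ab(g))=\pi(g)G'$ for all $g \in \As(Q)$. This is the only constraint on the image of our embedding (cf.\ \cite[Theorem 3.2]{Lebed}):

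\begin{crl}\label{C:Pullback}
The map $\pi \times \Ab$ yields an isomorphism
\[\As(Q) \ \cong \ \{\, (a,x) \in G \times \Z^{\CC_Q} \mid aG'=\rho(x) \,\}.\]
\end{crl}

\begin{proof}
Only surjectivity remains. Given such a pair $(a,x)$, choose $g$ with $\Ab(g)=x$. Then $a\pi(g)^{-1}$ lies in $G'=\pi(\As(Q)')$, so it equals $\pi(h)$ for some $h \in \As(Q)'$. The element $hg$ is sent to $(a,x)$.
\end{proof}

Write $\Cg$ for the set of conjugacy classes meeting $\Gamma$, and $\Cng$ for the set of the remaining ones. The latter split off (cf.\ \cite[Section 4]{Lebed}):

\begin{crl}
There is an isomorphism $A(G) \cong \As(\Gamma^G) \times \Z^{\Cng}$.
\end{crl}

\begin{proof}
Since $\Gamma$ generates $G$, for each $\OO \in \Cng$ we can pick $y_{\OO} \in \Z^{\Cg}$ with $\rho(y_{\OO})=\rho(c_{\OO})$. The vectors $c_{\OO}-y_{\OO}$ form a basis of a subgroup $L \subseteq \Ker(\rho)$, and $\Z^{\CC(G)}=\Z^{\Cg} \oplus L$. So the group described in Corollary~\ref{C:Pullback} for $Q=G$ is the direct product of the one for $Q=\Gamma^G$ with $L \cong \Z^{\Cng}$.
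\end{proof}

Finally, let $\Cig \subseteq \Cg$ consist of the classes of infinite order generators. We recover the sharper embeddings of \cite[Remark 2.4 and Theorem 4.3]{Lebed}:

\begin{crl}
The map $\pi \times \Ab \colon \As(Q) \to G \times \Z^{\CC_Q}$ remains injective when the coordinates indexed by $\Cig$ are omitted.
\end{crl}

\begin{proof}
Suppose that $\pi(g)=1$ and that $x=\Ab(g)$ is supported on $\Cig$. Fix $\OO \in \Cig$. Sending the generators lying in $\OO$ to $1$ and the other generators to $0$ respects both types of relations, and so defines a morphism $G/G' \to \Z$. Its value on $\rho(x)$ is the $\OO$-coordinate of $x$. But $\rho(x)=\pi(g)G'$ is trivial. Hence $x=0$, and $g=1$ by Remark~\ref{R:Subquandles}.
\end{proof}

\begin{thebibliography}{Maa26}

\bibitem[Aki20]{Akita}
T.~Akita, \emph{The adjoint group of a Coxeter quandle}, Kyoto J. Math. \textbf{60} (2020), 1245--1260.

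\bibitem[Leb24]{Lebed}
V.~Lebed, \emph{Conjugation groups and structure groups of quandles}, arXiv:2407.02955 (2024).

\bibitem[LV19]{LebVen}
V.~Lebed and L.~Vendramin, \emph{On structure groups of set-theoretic solutions to the Yang--Baxter equation}, Proc. Edinb. Math. Soc. (2) \textbf{62} (2019), 683--717.

\bibitem[Maa26]{Maassarani}
M.~Maassarani, \emph{On irreducible representations of conjugacy quandles}, arXiv:2604.22078 (2026).

\bibitem[Mil71]{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem[SV21]{SzymikVik}
M.~Szymik and T.~Vik, \emph{Groups, conjugation and powers}, arXiv:2111.08998 (2021).

\end{thebibliography}

\end{document}
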